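\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title{On the Hilbert transform for free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

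\begin{document}

\begin{abstract}
By a theorem of T. Mei and \'E. Ricard, a function of the first letter of a reduced word is a completely bounded $L^{p}$ Fourier multiplier of the free group for $1<p<\infty$. The free orthogonal quantum group $O_{N}^{+}$ has no reduced words, but its dual has a boundary, built by S. Vaes and R. Vergnioux, which gives a meaning to functions of the first $d$ letters. We show that these symbols are completely bounded multipliers of $L^{p}(O_{N}^{+})$ for all $N\geq 3$ and $1<p<\infty$. The largest possible norm of such a multiplier with contractive symbol has order $d^{3|1/2-1/p|}$, uniformly in $N$. This yields a multiplier theorem with optimal regularity exponent for symbols which are continuous up to the boundary. As an application, the creation and annihilation operators of $O_{N}^{+}$ are completely bounded on $L^{p}$.
\end{abstract}

\maketitle

\section{Introduction}

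In 1924, M. Riesz announced that the Hilbert transform is bounded on $L^{p}$ for $1<p<\infty$ \cite{riesz}. On the circle, this operator is a Fourier multiplier whose symbol only records towards which end of $\mathbb{Z}$ a frequency points. A very short proof was later found by M. Cotlar \cite{cotlar}, who noticed a quadratic identity allowing one to pass from the exponent $p$ to the exponent $2p$.

When $\mathbb{Z}$ is replaced by a free group, the sign of an integer becomes the first letter of a reduced word. According to \cite{MR}, P. Biane asked around 2000 whether the corresponding multipliers are bounded on the noncommutative $L^{p}$ spaces. T. Mei and \'E. Ricard proved in \cite{MR} that they are even completely bounded, by means of a free version of Cotlar's identity, and thereby solved a compactness problem of N. Ozawa \cite{ozawa}. Their method was extended to groups acting on tree-like spaces by A. Gonz\'alez-P\'erez, J. Parcet and R. Xia \cite{GPX}. More recently, X.-Q. Lu and R. Xia \cite{LX} treated graph products of finite von Neumann algebras, including graph products of compact quantum groups. In all these works the first letter is read off from a tree or from a decomposition into reduced words.

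The free orthogonal quantum groups $O_{N}^{+}$ of S. Wang \cite{wang} come with no such structure. Their duals nevertheless resemble free groups in many respects. They have the property of rapid decay by a result of R. Vergnioux \cite{vergnioux}, and S. Vaes and R. Vergnioux constructed in \cite{VV} a noncommutative boundary for them. That boundary is built from symbols which depend, in a suitable sense, on finitely many initial letters, so that Biane's question makes sense for $O_{N}^{+}$: \emph{are these symbols $L^{p}$ multipliers?} We have found neither an answer nor an explicit statement of this question in the literature. The multiplier theorems that we know for $O_{N}^{+}$ deal with central symbols, as in the works of M. Brannan \cite{brannan}, A. Freslon \cite{freslon} and K. De Commer, A. Freslon and M. Yamashita \cite{DFY}, or with symbols decaying at infinity, as in those of S.-G. Youn \cite{youn} and H. Zhang \cite{zhang}. They do not reach symbols with non-scalar boundary values.

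We answer the question affirmatively in Theorems \ref{ThmBounded}, \ref{ThmCB} and \ref{ThmSharp}. For $N\geq 3$, $1<p<\infty$ and $\alpha(p)=3|1/2-1/p|$, the outcome is the following:
\begin{itemize}
\item A contractive symbol depending on the first $d$ letters is a multiplier of $L^{p}(O_{N}^{+})$ of norm at most $C_{p}d^{\alpha(p)}$, where $C_{p}$ does not depend on $N$.
\item This multiplier is completely bounded.
\item A bounded symbol which is approximated within $O(r^{-\sigma})$ by symbols depending on the first $r$ letters is an $L^{p}$ multiplier as soon as $\sigma>\alpha(p)$.
\item The exponent $\alpha(p)$ is optimal in both estimates.
\end{itemize}
These operators are singular: some of the first-letter multipliers are unbounded on $L^{1}$ and on $L^{\infty}$.

The doubling scheme that we use is the one of \cite{cotlar, MR}. The difficulty is that Cotlar's identity holds here only up to a remainder, because a Jones--Wenzl projection entangles all of its strings. We compute this remainder and show that it decays like $q^{l}$ on coefficients of length $l$, where $q+q^{-1}=N$. Together with rapid decay, this gives the scalar bound. With operator coefficients our estimate in $L^{\infty}$ loses a factor $q^{-l}$, so the exact rate of decay matters. It comes from a second-order refinement of an estimate of \cite{VV}, and bilinear interpolation then recovers the missing margin.

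The paper is arranged as follows. Section \ref{SecJW} contains the estimates on Jones--Wenzl projections and uses only linear algebra. In Section \ref{SecQG} we recall what is needed about $O_{N}^{+}$. The three theorems are proved in Section \ref{SecMain}, and Section \ref{SecSpecial} applies them to creation operators and to commutators. Throughout, $C$ and $c$ denote positive absolute constants, and $C_{p}$ depends only on $p$. Their values may change from line to line.

\section{Jones--Wenzl projections and associated symbols}\label{SecJW}

\subsection{Pair partitions and projections}

Fix $N\geq 3$, let $q\in(0,1)$ satisfy $q+q^{-1}=N$ and set $[n]=(q^{-n}-q^{n})/(q^{-1}-q)$. We have $q<0.39$, and therefore
\begin{equation}\label{EqQ}
\frac{Nq}{1-q}\leq 2, \qquad \frac{[j]}{[i+j]}\leq q^{i}, \qquad q^{-n}\leq [n+1]\leq Cq^{-n}.
\end{equation}
Let $V=\C^{N}$ with its canonical basis $(e_{\mu})$, and write $1_{n}$ for the identity of $V^{\otimes n}$. The map $\cup_{t}$ inserts the vector $\sum_{\mu}e_{\mu}\otimes e_{\mu}$ at the positions $t$ and $t+1$ of a tensor, and $\cap_{t}$ is its adjoint. Both have norm $\sqrt{N}$. The \emph{Jones--Wenzl projection} $P_{n}$ is the orthogonal projection onto
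\begin{equation*}
H_{n}=\bigcap_{t=1}^{n-1}\ker(\cap_{t})\subset V^{\otimes n},
\end{equation*}
a space of dimension $D_{n}=[n+1]$. The matrix of $P_{n}$ is real, and $H_{i+j}\subset H_{i}\otimes H_{j}$. Moreover, $P_{n}$ commutes with the antiunitary $\jmath$ which conjugates the coordinates and reverses the order of the tensor factors. Conjugating by $\jmath$ gives a mirror image of each statement below.

We will use the expansion of I. Frenkel and M. Khovanov \cite{FK} (see also \cite{morrison}),
\begin{equation}\label{EqFK}
P_{n}=(1\otimes P_{n-1})\Big(1_{n}+\sum_{t=1}^{n-1}(-1)^{t}\frac{[n-t]}{[n]}\cup_{1}\cap_{t}\Big).
\end{equation}
Multiplying it on the right by $1\otimes P_{n-1}$ gives Wenzl's recursion
\begin{equation}\label{EqWenzl}
1\otimes P_{n-1}-P_{n}=\frac{[n-1]}{[n]}(1\otimes P_{n-1})\cup_{1}\cap_{1}(1\otimes P_{n-1}).
\end{equation}

\subsection{Overlapping projections}

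Let $i,j\geq 1$, $l=i+j$ and $\zeta\in H_{i}\otimes H_{j}$. The only map $\cap_{t}$ which need not kill $\zeta$ is $\cap_{i}$. For $0\leq t<i$, applying (\ref{EqFK}) to the last $l-t$ strings thus gives
\begin{equation}\label{EqStep}
(1_{t}\otimes P_{l-t}-1_{t+1}\otimes P_{l-t-1})\zeta=(1_{t+1}\otimes P_{l-t-1})\zeta_{t}, \qquad \zeta_{t}=\pm\frac{[j]}{[l-t]}\cup_{t+1}\cap_{i}\zeta.
\end{equation}
Note that $\|\zeta_{t}\|\leq Nq^{i-t}\|\zeta\|$. Our first consequence of this formula is an estimate from the appendix of \cite{VV}. We prove it because we need a constant independent of $N$.

\begin{lem}\label{LemFirst}
For all $r,t,k\geq 0$, we have $\|P_{r+t+k}-(1_{r}\otimes P_{t+k})(P_{r+t}\otimes 1_{k})\|\leq 2q^{t}$. The same bound holds with the two factors in the opposite order.
\end{lem}

\begin{proof}
We may assume that $r,k\geq 1$. The operator is unchanged when multiplied on the right by $P_{r+t}\otimes P_{k}$, so it suffices to evaluate it on $\zeta\in H_{r+t}\otimes H_{k}$. Adding the first $r$ instances of (\ref{EqStep}) gives the bound $\sum_{t'=0}^{r-1}Nq^{r+t-t'}\leq 2q^{t}$. The second assertion follows by taking adjoints.
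\end{proof}

The next lemma says that the errors made at the two ends of a tensor multiply.

\begin{lem}\label{LemSecond}
Let $d\geq 1$, $i,j\geq d$ and $l=i+j$. Set
\begin{equation}\label{EqLRM}
L=1_{d}\otimes P_{l-d},\qquad R=P_{l-d}\otimes 1_{d},\qquad M=1_{d}\otimes P_{l-2d}\otimes 1_{d}.
\end{equation}
Then $\|(M-L)(M-R)(P_{i}\otimes P_{j})\|\leq 12q^{l-2d-1}$.
\end{lem}

\begin{proof}
Let $\zeta\in H_{i}\otimes H_{j}$ be a unit vector. If $j=d$, then $R\zeta=\zeta=M\zeta$, so assume that $j>d$. For $0\leq t\leq d$, set $R_{t}=1_{t}\otimes P_{l-d-t}\otimes 1_{d}$, so that $R_{0}=R$ and $R_{d}=M$. Equation (\ref{EqStep}), applied to the first $l-d$ strings, gives
\begin{equation*}
(R-M)\zeta=\sum_{t=0}^{d-1}R_{t+1}\zeta_{t},
\end{equation*}
where $\zeta_{t}$ is a multiple of $\cup_{t+1}\cap_{i}\zeta$ and $\|\zeta_{t}\|\leq Nq^{i-t}$.

The map $\cup_{t+1}\cap_{i}$ does not affect the last $j-1$ strings. Hence $\zeta_{t}\in V^{\otimes(i+1)}\otimes H_{j-1}$, and Lemma \ref{LemFirst} gives
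\begin{equation*}
\|(M-L)\zeta_{t}\|\leq 2q^{j-1-d}\|\zeta_{t}\|.
\end{equation*}
Next, $M$ commutes with $R_{t+1}$. By Lemma \ref{LemFirst} again, both $LR_{t+1}$ and $R_{t+1}L$ are within $2q^{l-2d}$ of $1_{t+1}\otimes P_{l-t-1}$. Since $l-2d\geq j-d$, we obtain
\begin{equation*}
\|(M-L)R_{t+1}\zeta_{t}\|\leq(2q^{j-1-d}+4q^{l-2d})\|\zeta_{t}\|\leq 6q^{j-1-d}\|\zeta_{t}\|.
\end{equation*}
It remains to observe that $\sum_{t<d}\|\zeta_{t}\|\leq 2q^{i-d}$ by (\ref{EqQ}).
\end{proof}

\subsection{Symbols of finite depth}

A \emph{symbol} is a bounded family $m=(m_{n})_{n\geq 0}$ with $m_{n}\in B(H_{n})$, and we write $\|m\|=\sup_{n}\|m_{n}\|$. For $r\leq n$ and $b\in B(H_{r})$, let $\psi_{r,n}(b)\in B(H_{n})$ be the compression of $b\otimes 1$ to $H_{n}\subset H_{r}\otimes H_{n-r}$. These maps are contractive and satisfy $\psi_{k,n}\circ\psi_{r,k}=\psi_{r,n}$.

\begin{de}
The \emph{modulus} of a symbol $m$ is the function
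\begin{equation*}
\omega_{m}(r)=\sup_{n\geq r}\|m_{n}-\psi_{r,n}(m_{r})\|.
\end{equation*}
We say that $m$ has \emph{depth at most $d$} if $\omega_{m}(d)=0$, and that $m$ is \emph{continuous} if $\omega_{m}(r)\to 0$.
\end{de}

\begin{rem}\label{RemTruncation}
Let $m^{(r)}$ be the symbol which equals $m_{n}$ for $n\leq r$ and $\psi_{r,n}(m_{r})$ for $n\geq r$. It has depth at most $r$, and $\|m-m^{(r)}\|=\omega_{m}(r)$. Conversely, $\omega_{m}(r)$ is at most twice the distance from $m$ to the symbols of depth at most $r$. The continuous symbols thus form the closure of the symbols of finite depth. This closure is the compactification of \cite{VV}, and its quotient by the symbols tending to $0$ is the boundary.
\end{rem}

\begin{ex}
For $b\in M_{N}(\C)$, the \emph{first-letter symbol} of $b$ is given by $m_{0}=0$ and $m_{n}=\psi_{1,n}(b)$ for $n\geq 1$. It has depth at most $1$.
\end{ex}

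The \emph{mirror symbol} of $m$ is $m_{n}^{\circ}=\jmath m_{n}\jmath$. For $l=i+j$, we introduce two maps from $H_{l}$ to $H_{i}\otimes H_{j}$,
\begin{equation*}
\delta_{i,j}=m_{l}-m_{i}\otimes 1,\qquad \delta^{\circ}_{i,j}=m^{\circ}_{l}-1\otimes m^{\circ}_{j},
\end{equation*}
and three maps from $H_{i}\otimes H_{j}$ to $H_{l}$,
\begin{gather*}
\eps_{i,j}=m_{l}P_{l}-P_{l}(m_{i}\otimes 1),\qquad \eps^{\circ}_{i,j}=m^{\circ}_{l}P_{l}-P_{l}(1\otimes m^{\circ}_{j}),\\
\gamma_{i,j}=m_{l}^{\circ}\eps_{i,j}-\eps_{i,j}(1\otimes m_{j}^{\circ}).
\end{gather*}
As usual, $t_{+}=\max(t,0)$.

\begin{prop}\label{PropDefects}
Assume that $\|m\|\leq 1$ and that $m$ has depth at most $d\geq 1$. Then
\begin{enumerate}
\item $\delta_{i,j}$ and $\eps_{i,j}$ have norm at most $2q^{(i-d)_{+}}$.
\item $\delta^{\circ}_{i,j}$ and $\eps^{\circ}_{i,j}$ have norm at most $2q^{(j-d)_{+}}$.
\item $\gamma_{i,j}$ has norm at most $Cq^{(l-2d-1)_{+}}$.
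\end{enumerate}
\end{prop}

\begin{proof}
Extend $m_{d}$ by zero to $V^{\otimes d}$ and let $b$ be this operator acting on the first $d$ strings of $V^{\otimes l}$. Likewise, let $b^{\circ}$ be $m_{d}^{\circ}$ acting on the last $d$ strings.

Point (1) is trivial if $i<d$. If $i\geq d$ and $\xi\in H_{l}$, then $b\xi\in H_{d}\otimes H_{l-d}$, so that
\begin{equation*}
\delta_{i,j}\xi=\big(P_{l}-(P_{i}\otimes 1)(1_{d}\otimes P_{l-d})\big)b\xi,
\end{equation*}
and Lemma \ref{LemFirst} applies. The map $\eps_{i,j}$ is the adjoint of the map $\delta_{i,j}$ associated with the symbol $m^{*}$, hence it obeys the same bound. Point (2) is the mirror image of (1).

In (3), we may assume that $l\geq 2d$. Let $L$, $R$ and $M$ be as in (\ref{EqLRM}), and write $X\approx Y$ for $\|X-Y\|\leq Cq^{l-2d}$. By Lemma \ref{LemFirst}, $LR\approx P_{l}\approx RL$. The operator $b$ commutes with $b^{\circ}$, $L$ and $M$, while $b^{\circ}$ commutes with $R$ and $M$. Since $P_{l}$ absorbs $L$, $R$ and $M$, we get
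\begin{equation}\label{EqTwoEnds}
P_{l}b^{\circ}P_{l}b\approx P_{l}b^{\circ}RLb=P_{l}bb^{\circ}L,\qquad P_{l}bP_{l}b^{\circ}\approx P_{l}bLRb^{\circ}=P_{l}bb^{\circ}R.
\end{equation}
Multiplying on the right by $P_{l}$ shows that $m_{l}^{\circ}m_{l}P_{l}\approx P_{l}bb^{\circ}P_{l}\approx m_{l}m_{l}^{\circ}P_{l}$. By definition,
\begin{equation}\label{EqGamma}
\gamma_{i,j}=m_{l}^{\circ}m_{l}P_{l}-m_{l}^{\circ}P_{l}(m_{i}\otimes 1)-m_{l}P_{l}(1\otimes m_{j}^{\circ})+P_{l}(m_{i}\otimes m_{j}^{\circ}).
\end{equation}

\emph{Case 1.} If $j<d$, then $i-d>l-2d$, and the claim follows from (1).

\emph{Case 2.} If $i<d$, then $j-d>l-2d$. We rewrite (\ref{EqGamma}) as
\begin{equation*}
\gamma_{i,j}=(m_{l}^{\circ}m_{l}-m_{l}m_{l}^{\circ})P_{l}+m_{l}\eps^{\circ}_{i,j}-\eps^{\circ}_{i,j}(m_{i}\otimes 1)
\end{equation*}
and conclude by (2).

\emph{Case 3.} If $i,j\geq d$, then the last three terms of (\ref{EqGamma}) are, up to their signs, the restrictions to $H_{i}\otimes H_{j}$ of $P_{l}b^{\circ}P_{l}b$, $P_{l}bP_{l}b^{\circ}$ and $P_{l}bb^{\circ}$. Using (\ref{EqTwoEnds}) and $P_{l}bb^{\circ}=P_{l}bb^{\circ}M$, we find on this space
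\begin{equation*}
\gamma_{i,j}\approx P_{l}bb^{\circ}(LR-L-R+1)=P_{l}bb^{\circ}(M-L)(M-R).
\end{equation*}
Lemma \ref{LemSecond} finishes the proof.
\end{proof}

\section{Free orthogonal quantum groups}\label{SecQG}

We collect here standard material, for which we refer to \cite{wang, banica, vergnioux}. For noncommutative $L^{p}$ spaces, their duality and their interpolation, see \cite{PX}.

\subsection{Coefficients and their products}

Let $\A$ be the unital $*$-algebra generated by self-adjoint elements $u_{\mu\nu}$, $1\leq\mu,\nu\leq N$, subject to the condition that the matrix $u$ is orthogonal. This is the algebra of polynomial functions on $O_{N}^{+}$. Its Haar state $h$ is a faithful trace. We denote by $\M$ the associated von Neumann algebra and set $L^{p}=L^{p}(\M,h)$. By a theorem of T. Banica \cite{banica}, the restrictions $u^{n}$ of $u^{\otimes n}$ to $H_{n}$ form a complete list of irreducible representations, and $u^{n}\otimes u^{k}\simeq u^{|n-k|}\oplus u^{|n-k|+2}\oplus\dots\oplus u^{n+k}$.

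Set $K_{n}=H_{n}\otimes H_{n}$. For $\xi\in K_{n}$, with coordinates $\xi_{IJ}$ indexed by two multi-indices of length $n$, let
\begin{equation*}
W_{n}(\xi)=\sqrt{D_{n}}\sum_{I,J}\xi_{IJ}(u^{\otimes n})_{IJ}.
\end{equation*}
By the orthogonality relations, $W_{n}$ is an isometry from $K_{n}$ onto a subspace $\A_{n}$ of $L^{2}$, and $\A$ is the orthogonal direct sum of these subspaces. We write $\Pi_{n}$ for the projection onto $\A_{n}$. Note that $W_{n}(\xi)^{*}=W_{n}((\jmath\otimes\jmath)\xi)$.

After reordering the factors, $K_{i+a}\subset K_{i}\otimes K_{a}$. Joining the $2a$ strings of $H_{a}\otimes H_{a}$ by nested pairs defines the bilinear form $\langle\jmath\,\cdot,\cdot\rangle$ on $H_{a}$. Doing this on both factors of $K_{a}$, we obtain a contraction of indices
\begin{equation*}
\star_{a}:(K_{i}\otimes K_{a})\times(K_{a}\otimes K_{j})\rightarrow K_{i}\otimes K_{j}.
\end{equation*}
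In suitable orthonormal bases this is a product of matrices, so that $\|\xi\star_{a}\eta\|\leq\|\xi\|\|\eta\|$.

We adopt the following convention. An operator $H_{i+a}\to H_{i}\otimes H_{a}$ acts on $K_{i+a}$ as itself on the first factor and as the inclusion on the second one. An operator $H_{i}\otimes H_{j}\to H_{i+j}$ acts on $K_{i}\otimes K_{j}$ as itself on the first factor and as $P_{i+j}$ on the second one. Norms do not increase under these extensions.

\begin{lem}\label{LemProduct}
There are numbers $0<\kappa_{i,a,j}\leq C$ such that, for $\xi\in K_{n}$ and $\eta\in K_{k}$,
\begin{equation*}
W_{n}(\xi)W_{k}(\eta)=\sum_{a=0}^{\min(n,k)}\kappa_{i,a,j}W_{l}\big(P_{l}(\xi\star_{a}\eta)\big),
\end{equation*}
where $i=n-a$, $j=k-a$ and $l=i+j$.
\end{lem}

\begin{proof}
Let $\Theta:H_{n}\otimes H_{k}\to H_{l}$ be the real intertwiner which joins the $2a$ middle strings by nested pairs and then applies $P_{l}$. The evaluation of the theta net \cite{KL} reads $\Theta\Theta^{*}=\theta\id$, with
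\begin{equation*}
\theta=\frac{[i]!\,[j]!\,[a]!\,[l+a+1]!}{[n]!\,[k]!\,[l+1]!}.
\end{equation*}
The fusion rules give $u^{n}\otimes u^{k}=\sum_{a}\theta^{-1}\Theta^{*}u^{l}\Theta$. This is the announced formula with $\kappa_{i,a,j}=\theta^{-1}(D_{n}D_{k}/D_{l})^{1/2}$. Now $[t]!=q^{-t(t-1)/2}(1-q^{2})^{-t}\prod_{r=1}^{t}(1-q^{2r})$, and the last product lies between $c$ and $1$. Substituting gives $\theta\geq cq^{-a}$, whereas $D_{n}D_{k}/D_{l}\leq Cq^{-2a}$ by (\ref{EqQ}).
\end{proof}

We also need the block decomposition behind the property of rapid decay, due to R. Vergnioux \cite{vergnioux} for scalars and to A. Freslon \cite{freslon} for operator coefficients. Let $M_{s}=M_{s}(\C)$. For $\zeta\in M_{s}\otimes K_{l}$ and $0\leq a\leq l$, the inclusion $K_{l}\subset K_{l-a}\otimes K_{a}$ turns $\zeta$ into a $D_{l-a}^{2}\times D_{a}^{2}$ matrix $\zeta^{[a]}$ with entries in $M_{s}$.

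\begin{lem}\label{LemRD}
We have $\|(\id\otimes W_{l})(\zeta)\|_{\infty}\leq C\sum_{a=0}^{l}\|\zeta^{[a]}\|$. Consequently, for $2\leq r\leq\infty$,
\begin{enumerate}
\item $\|z\|_{r}\leq C(l+1)^{1-2/r}\|z\|_{2}$ if $z\in\A_{l}$.
\item $\|z\|_{r}\leq C(l+1)^{3/2-3/r}\|z\|_{2}$ if $z\in\A_{0}\oplus\dots\oplus\A_{l}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{LemProduct}, left multiplication by $(\id\otimes W_{l})(\zeta)$ on $\C^{s}\otimes L^{2}$ is a sum of $l+1$ operators indexed by $a$. The $a$-th one is a direct sum over $j$ of maps $\C^{s}\otimes K_{a+j}\to\C^{s}\otimes K_{l-a+j}$, each of which is $\kappa_{l-a,a,j}$ times a compression of $\zeta^{[a]}\otimes 1$. This proves the first inequality. For $s=1$ we have $\|\zeta^{[a]}\|\leq\|\zeta\|$, which gives (1) for $r=\infty$, and then (2) for $r=\infty$ by the Cauchy--Schwarz inequality. The other values of $r$ follow from $\|z\|_{r}\leq\|z\|_{2}^{2/r}\|z\|_{\infty}^{1-2/r}$.
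\end{proof}

\subsection{Fourier multipliers}

\begin{de}
The \emph{Fourier multiplier} with symbol $m$ is the map $T_{m}:\A\to\A$ defined by $T_{m}W_{n}(\xi)=W_{n}((m_{n}\otimes 1)\xi)$. If $m$ is the first-letter symbol of $b\in M_{N}(\C)$, we write $T_{b}$ and call it a \emph{Hilbert transform} of $O_{N}^{+}$.
\end{de}

For a linear map $T$ on $\A$, we denote by $\|T\|_{p}$ its norm with respect to $L^{p}$. We denote by $\|T\|_{p,\cb}$ the supremum over $s$ of the norms of $\id\otimes T$ on $L^{p}(M_{s}\otimes\M)$, and we omit $\id$ from the notation. Three facts are immediate:
\begin{itemize}
\item $\|T_{m}\|_{2}=\|T_{m}\|_{2,\cb}=\|m\|$.
\item The adjoint of $T_{m}$ is $T_{m^{*}}$, and $m^{*}$ has the same modulus as $m$. By duality, we can therefore restrict to $p\geq 2$ in the theorems below.
\item $T_{m^{\circ}}(y)=T_{m}(y^{*})^{*}$, also with matrix coefficients. Thus $T_{m}$ and $T_{m^{\circ}}$ have the same norms.
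\end{itemize}

\section{From symbols to bounded multipliers}\label{SecMain}

\subsection{The remainder in Cotlar's identity}

In this subsection, $m$ is a symbol of depth at most $d\geq 1$ with $\|m\|\leq 1$. We set $T=T_{m}$, $T^{\circ}=T_{m^{\circ}}$ and
\begin{equation*}
\Gamma(x,y)=T(x)T^{\circ}(y)-T(xT^{\circ}(y))-T^{\circ}(T(x)y)+T^{\circ}T(xy).
\end{equation*}
For first-letter symbols on a free group, this expression is a scalar \cite{MR}. To describe it in our setting, write $x=\sum_{n}W_{n}(\xi_{n})$ and $y=\sum_{k}W_{k}(\eta_{k})$.

\begin{de}
Let $l=i+j$. A bilinear map is \emph{elementary of type $(i,j)$} if it has the form
\begin{equation*}
B(x,y)=W_{l}\Big(g\sum_{a\geq 0}(f_{a}\xi_{i+a})\star_{a}(f'_{a}\eta_{a+j})\Big)
\end{equation*}
for some linear maps $f_{a}:K_{i+a}\to K_{i}\otimes K_{a}$, $f'_{a}:K_{a+j}\to K_{a}\otimes K_{j}$ and $g:K_{i}\otimes K_{j}\to K_{l}$ of norm at most $1$.
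\end{de}

\begin{prop}\label{PropRemainder}
We have $\Gamma=\sum_{i,j\geq 0}\Gamma_{i,j}$, where $\Gamma_{i,j}$ is a linear combination of four elementary maps of type $(i,j)$ with coefficients bounded by $Cq^{(l-2d-1)_{+}}$.
\end{prop}

\begin{proof}
Fix $i$, $a$ and $j$, set $n=i+a$, $k=a+j$, $\xi=\xi_{n}$, $\eta=\eta_{k}$, and write $\star$ for $\star_{a}$. By Lemma \ref{LemProduct}, the corresponding term of $\Gamma(x,y)$ is $\kappa_{i,a,j}W_{l}(\zeta)$, where
\begin{equation*}
\zeta=\Phi(m_{k}^{\circ}\eta)-m_{l}^{\circ}\Phi(\eta),\qquad \Phi(\eta')=P_{l}(m_{n}\xi\star\eta')-m_{l}P_{l}(\xi\star\eta').
\end{equation*}
Set $\delta=\delta_{i,a}$ and $\delta^{\circ}=\delta^{\circ}_{a,j}$. The operator $m_{i}\otimes 1$ acts on strings which are not contracted, so it can be moved out of $\star$. Hence
\begin{equation*}
\Phi(\eta')=P_{l}(\delta\xi\star\eta')-\eps_{i,j}(\xi\star\eta').
\end{equation*}
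We now substitute $m_{k}^{\circ}\eta=\delta^{\circ}\eta+(1\otimes m_{j}^{\circ})\eta$ and move $1\otimes m_{j}^{\circ}$ out of $\star$ in the same way. This gives
\begin{equation*}
\zeta=P_{l}(\delta\xi\star\delta^{\circ}\eta)-\eps^{\circ}_{i,j}(\delta\xi\star\eta)-\eps_{i,j}(\xi\star\delta^{\circ}\eta)+\gamma_{i,j}(\xi\star\eta).
\end{equation*}
The four outer operators do not depend on $a$, and the bounded numbers $\kappa_{i,a,j}$ can be absorbed into the maps $f_{a}$. Summing over $a$, we obtain four multiples of elementary maps. The bound on their coefficients follows from Proposition \ref{PropDefects}, since $(i-d)_{+}+(j-d)_{+}\geq(l-2d-1)_{+}$.
\end{proof}

The next lemma is the doubling argument of \cite{cotlar, MR}.

\begin{lem}\label{LemDoubling}
Let $4\leq p<\infty$ and assume that $\|\Gamma(x,x^{*})\|_{p/2}\leq A\|x\|_{p}^{2}$ for all $x\in\A$. Then
\begin{equation*}
\|T\|_{p}\leq(1+\sqrt{2})\|T\|_{p/2}+\sqrt{A}.
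\end{equation*}
If the assumption holds for all $x\in M_{s}\otimes\A$ and all $s$, the same is true for completely bounded norms.
\end{lem}

\begin{proof}
Let $\|x\|_{p}=1$, $t=\|T(x)\|_{p}$ and $K=\|T\|_{p/2}$. Since $T(x)T^{\circ}(x^{*})=T(x)T(x)^{*}$, the definition of $\Gamma$ and H\"older's inequality give $t^{2}\leq 2Kt+K^{2}+A$. Thus $t\leq K+\sqrt{2K^{2}+A}$. The argument is unchanged with matrix coefficients.
\end{proof}

\subsection{Boundedness}

Recall that $\alpha(p)=3|1/2-1/p|$.

\begin{thm}\label{ThmBounded}
Let $N\geq 3$ and $1<p<\infty$. If $m$ has depth at most $d\geq 1$, then
\begin{equation*}
\|T_{m}\|_{p}\leq C_{p}\,d^{\alpha(p)}\|m\|.
\end{equation*}
For an arbitrary symbol $m$,
\begin{equation*}
\|T_{m}\|_{p}\leq C_{p}\Big(\|m\|+\sum_{k\geq 0}2^{k\alpha(p)}\omega_{m}(2^{k})\Big).
\end{equation*}
In particular, if $\omega_{m}(r)=O(r^{-3/2})$, then $T_{m}$ is bounded on $L^{p}$ for every $1<p<\infty$.
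\end{thm}

\begin{proof}
Assume first that $m$ has depth at most $d$ and that $\|m\|\leq 1$. By the Cauchy--Schwarz inequality, an elementary map satisfies $\|B(x,y)\|_{2}\leq\|x\|_{2}\|y\|_{2}$. There are $l+1$ types with $i+j=l$, so Proposition \ref{PropRemainder} gives
\begin{equation*}
\|\Pi_{l}\Gamma(x,y)\|_{2}\leq C(l+1)q^{(l-2d-1)_{+}}\|x\|_{2}\|y\|_{2}.
\end{equation*}
Let $p\geq 4$, $r=p/2$ and $\|x\|_{2}=\|y\|_{2}=1$. By orthogonality, the sum of the components with $l\leq 2d+1$ has $L^{2}$ norm at most $Cd^{3/2}$. We apply point (2) of Lemma \ref{LemRD} to this sum and point (1) to each remaining component, and we get
\begin{equation*}
\|\Gamma(x,y)\|_{r}\leq Cd^{3-3/r}+C\sum_{l>2d+1}(l+1)^{2-2/r}q^{l-2d-1}\leq Cd^{3-3/r}=Cd^{2\alpha(p)}.
\end{equation*}
As $\|x\|_{2}\leq\|x\|_{p}$, Lemma \ref{LemDoubling} yields $\|T\|_{p}\leq(1+\sqrt{2})\|T\|_{p/2}+Cd^{\alpha(p)}$. Starting from $\|T\|_{2}\leq 1$, induction proves the first inequality when $p$ is a power of $2$. Since $\alpha(p)$ is an affine function of $1/p$ for $p\geq 2$, interpolation gives it for all $p\geq 2$, and duality for $1<p<2$.

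For the second inequality, we may assume that the series converges. With the notation of Remark \ref{RemTruncation},
\begin{equation*}
m=m^{(1)}+\sum_{k\geq 0}\big(m^{(2^{k+1})}-m^{(2^{k})}\big).
\end{equation*}
The $k$-th term has depth at most $2^{k+1}$ and norm at most $\omega_{m}(2^{k})+\omega_{m}(2^{k+1})$, so it suffices to apply the first inequality to each term. The last assertion holds because $\alpha(p)<3/2$.
\end{proof}

\subsection{Complete boundedness}

The scalar form of rapid decay is not enough to handle matrix coefficients. We replace it by the following estimate, in which the exponential loss is allowed to be almost as large as the decay of the remainder.

\begin{lem}\label{LemElementary}
Let $B$ be elementary of type $(i,j)$, let $l=i+j$ and let $4\leq p<\infty$. For every $s$ and all $x,y\in M_{s}\otimes\A$,
\begin{equation*}
\|B(x,y)\|_{p/2}\leq C(l+1)q^{-l(1-2/p)}\|x\|_{p}\|y\|_{p}.
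\end{equation*}
\end{lem}

\begin{proof}
The formula defining $B$ makes sense for all $x,y\in L^{2}(M_{s}\otimes\M)$. Let $v$ and $w$ run through orthonormal bases of $K_{i}$ and $K_{j}$. Let $\lambda$ run through an orthonormal basis of $\bigoplus_{a}K_{a}$, and let $\lambda'$ be the dual basis for the pairing used in $\star_{a}$, which is again orthonormal. Write
\begin{equation*}
\bigoplus_{a}f_{a}\xi_{i+a}=\sum_{v,\lambda}X_{v\lambda}\otimes v\otimes\lambda,\qquad \bigoplus_{a}f'_{a}\eta_{a+j}=\sum_{\lambda,w}Y_{\lambda w}\otimes\lambda'\otimes w,
\end{equation*}
with $X_{v\lambda},Y_{\lambda w}\in M_{s}$. These families are obtained from the coefficients of $x$ and $y$ in an orthonormal basis of $L^{2}$ by applying scalar matrices of norm at most $1$. Therefore
\begin{equation}\label{EqRowColumn}
\sum_{v,\lambda}X_{v\lambda}X_{v\lambda}^{*}\leq(\id\otimes h)(xx^{*}),\qquad \sum_{\lambda,w}Y_{\lambda w}^{*}Y_{\lambda w}\leq(\id\otimes h)(y^{*}y).
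\end{equation}
Let $X_{v}$ be the row $(X_{v\lambda})_{\lambda}$ and let $Y_{w}$ be the column $(Y_{\lambda w})_{\lambda}$. Then
\begin{equation*}
B(x,y)=W_{l}(\zeta),\qquad \zeta=\sum_{v,w}X_{v}Y_{w}\otimes g(v\otimes w).
\end{equation*}

By (\ref{EqRowColumn}), $\|X_{v}\|\leq\|x\|_{\infty}$ for each of the $D_{i}^{2}$ values of $v$, and $\sum_{w}\|Y_{w}\|_{2}^{2}\leq\|y\|_{2}^{2}$. Since $\|B(x,y)\|_{2}^{2}\leq\sum_{v,w}\|X_{v}Y_{w}\|_{2}^{2}$, this gives the first of the two inequalities
\begin{equation}\label{EqL2}
\|B(x,y)\|_{2}\leq D_{i}\|x\|_{\infty}\|y\|_{2},\qquad \|B(x,y)\|_{2}\leq D_{j}\|x\|_{2}\|y\|_{\infty}.
\end{equation}
The second one is symmetric.

Next, each entry of the matrix $\zeta^{[a]}$ has the form $\sum_{v,w}t_{vw}X_{v}Y_{w}$ with scalars satisfying $\sum|t_{vw}|^{2}\leq 1$. It is the product of the row of all the $X_{v\lambda}$, of the contraction $(t_{vw})\otimes 1$ and of the column of all the $Y_{\lambda w}$. By (\ref{EqRowColumn}), its norm is at most $\|x\|_{\infty}\|y\|_{\infty}$. There are $D_{l-a}^{2}D_{a}^{2}$ entries, so $\|\zeta^{[a]}\|\leq D_{l-a}D_{a}\|x\|_{\infty}\|y\|_{\infty}$. Lemma \ref{LemRD} and (\ref{EqQ}) now give
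\begin{equation}\label{EqLinfty}
\|B(x,y)\|_{\infty}\leq C(l+1)q^{-l}\|x\|_{\infty}\|y\|_{\infty}.
\end{equation}

We conclude by bilinear complex interpolation \cite[Thm 4.4.1]{BL}. Halfway between the two estimates (\ref{EqL2}), the map $B:L^{4}\times L^{4}\to L^{2}$ has norm at most $Cq^{-l/2}$. Interpolating this bound, with weight $4/p$, and (\ref{EqLinfty}), with weight $1-4/p$, proves the lemma.
\end{proof}

\begin{thm}\label{ThmCB}
Let $N\geq 3$ and $1<p<\infty$. If $m$ has depth at most $d\geq 1$, then
\begin{equation*}
\|T_{m}\|_{p,\cb}\leq C_{p}N^{d+1}\|m\|.
\end{equation*}
In particular, the Hilbert transforms of $O_{N}^{+}$ are completely bounded on $L^{p}$.
\end{thm}

\begin{proof}
Let $\|m\|\leq 1$ and $p\geq 4$. The decomposition of Proposition \ref{PropRemainder} is an identity between bilinear maps, so it persists with matrix coefficients. By Lemma \ref{LemElementary},
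\begin{equation*}
\|\Gamma(x,y)\|_{p/2}\leq Cq^{-2d-1}\sum_{l\geq 0}(l+1)^{2}q^{2l/p}\|x\|_{p}\|y\|_{p}\leq C_{p}N^{2d+1}\|x\|_{p}\|y\|_{p}.
\end{equation*}
Lemma \ref{LemDoubling} and induction settle the case where $p$ is a power of $2$. Interpolation and duality, applied for each matrix size, give the general case.
\end{proof}

\begin{rem}
We make no claim of optimality for the factor $N^{d+1}$. Some dependence on $N$ is to be expected: on the free group with infinitely many generators, symbols depending on the first $d\geq 2$ letters are bounded on $L^{p}$, but not completely bounded in general when $p\neq 2$ \cite{MR}.
\end{rem}

\subsection{Optimality}

Let $\chi_{n}$ be the character of $u^{n}$. By \cite{banica}, the C*-algebra generated by $\chi_{1}$ in $\M$ is isomorphic to $C([0,\pi])$, in such a way that $\chi_{n}$ becomes $\sin((n+1)\vartheta)/\sin\vartheta$ and $h$ becomes the measure $\frac{2}{\pi}\sin^{2}\vartheta\,d\vartheta$.

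\begin{thm}\label{ThmSharp}
Let $N\geq 3$ and $1<p<\infty$. For every $d\geq 1$, there is a symbol $m$ of depth at most $d$ with $\|m\|\leq 1$ and $\|T_{m}\|_{p}\geq C_{p}^{-1}d^{\alpha(p)}$. For every $0<\sigma<\alpha(p)$, there is a symbol with $\omega_{m}(r)=O(r^{-\sigma})$ such that $T_{m}$ is unbounded on $L^{p}$.
\end{thm}

\begin{proof}
By duality, we may assume that $p\geq 2$. Choose a real orthonormal basis of each $H_{n}$. For a family $G=(G_{n})_{n<d}$ of matrices $G_{n}\in B(H_{n})$, set
\begin{equation*}
x(G)=\sum_{n<d}\sum_{\mu,\nu=1}^{D_{n}}(G_{n})_{\mu\nu}u^{n}_{\mu\nu}.
\end{equation*}
Then $T_{m}x(G)=x(mG)$, and $x(1)=\sum_{n<d}\chi_{n}$. On the interval $[0,1/d]$, which has measure at least $cd^{-3}$, we have $\chi_{n}\geq c(n+1)$ for all $n<d$. Hence $\|x(1)\|_{p}\geq cd^{2-3/p}$.

Now let the entries of the $G_{n}$ be independent centered complex Gaussian variables of variance $1/D_{n}$. Since $u^{n}$ is unitary,
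\begin{equation*}
\sum_{\mu,\nu}(u^{n}_{\mu\nu})^{*}u^{n}_{\mu\nu}=\sum_{\mu,\nu}u^{n}_{\mu\nu}(u^{n}_{\mu\nu})^{*}=D_{n}.
\end{equation*}
The noncommutative Khintchine inequality \cite{LP, PX} bounds the mean $L^{p}$ norm of a Gaussian sum by $C_{p}$ times the larger of its row and column square functions. It gives $\E\|x(G)\|_{p}\leq C_{p}\sqrt{d}$.

We pass to unitary coefficients as in \cite{MP}. In the polar decomposition $G_{n}=U_{n}|G_{n}|$, the two factors are independent, and $\E|G_{n}|$ is a scalar $c_{n}$ by unitary invariance. For the normalized trace, $\E\tr|G_{n}|^{2}=1$ and $\E\tr|G_{n}|^{4}=2$, so $c_{n}\geq 2^{-1/2}$ by H\"older's inequality. Conditioning on the $U_{n}$, we find unitaries such that $x=x((c_{n}U_{n})_{n<d})$ satisfies $\|x\|_{p}\leq C_{p}\sqrt{d}$. Set $m_{n}=2^{-1/2}c_{n}^{-1}U_{n}^{*}$ for $n<d$ and $m_{n}=0$ for $n\geq d$. This symbol is contractive, has depth at most $d$, and satisfies $T_{m}x=2^{-1/2}x(1)$. The first assertion follows, because $2-3/p-1/2=\alpha(p)$.

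For the second one, consider the Banach space of symbols for which $\|m\|+\sup_{r\geq 1}r^{\sigma}\omega_{m}(r)$ is finite. If all its elements were $L^{p}$ multipliers, the closed graph theorem would bound $\|T_{m}\|_{p}$ by a constant times this norm. The symbols just constructed have norm at most $3d^{\sigma}$ in that space, so letting $d\to\infty$ gives a contradiction.
\end{proof}

\section{Special cases}\label{SecSpecial}

\subsection{Creation and annihilation operators}

Left multiplication by a generator sends $\A_{n}$ into $\A_{n+1}\oplus\A_{n-1}$. It therefore splits as $\ell^{+}_{\mu\nu}+\ell^{-}_{\mu\nu}$, where
\begin{equation*}
\ell^{\pm}_{\mu\nu}(x)=\sum_{n}\Pi_{n\pm 1}(u_{\mu\nu}\Pi_{n}x),\qquad \Pi_{-1}=0.
\end{equation*}

\begin{cor}\label{CorCreation}
The operators $\ell^{\pm}_{\mu\nu}$ are completely bounded on $L^{p}$ for $1<p<\infty$. Some of the Hilbert transforms $T_{b}$ are unbounded on $L^{\infty}$, and their adjoints are unbounded on $L^{1}$.
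\end{cor}

\begin{proof}
The projection of $V\otimes H_{n}$ onto the subrepresentation $u^{n-1}$ is $1\otimes P_{n}-P_{n+1}$. By (\ref{EqWenzl}), it sends $e_{\mu}\otimes\xi$ to
\begin{equation*}
\frac{[n]}{[n+1]}\sum_{\rho}e_{\rho}\otimes\psi_{1,n}(E_{\rho\mu})\xi,
\end{equation*}
where the $E_{\rho\mu}$ are the matrix units. Consequently,
\begin{equation}\label{EqAnnihilation}
\ell^{-}_{\mu\nu}(x)=\sum_{\rho=1}^{N}u_{\rho\nu}T_{E_{\rho\mu}}(\Lambda x),\qquad \Lambda=\sum_{n}\frac{[n]}{[n+1]}\Pi_{n}.
\end{equation}
We have $\Lambda=q\id-\sum_{n}t_{n}\Pi_{n}$ with $0\leq t_{n}\leq q^{2n+1}$. The multiplier $\Pi_{n}$ has depth at most $n+1$, and $Nq^{2}<1$, so Theorem \ref{ThmCB} shows that $\Lambda$ is completely bounded on $L^{p}$. The first assertion follows from (\ref{EqAnnihilation}) and Theorem \ref{ThmCB}.

By Lemma \ref{LemRD}, $\|\Pi_{n}\|_{\infty}\leq C(n+1)$, so $\Lambda$ is also bounded on $L^{\infty}$. If all the $T_{b}$ were bounded on $L^{\infty}$, then so would be $S=\sum_{\mu}\ell^{-}_{\mu\mu}$. Now $S\chi_{n}=\chi_{n-1}$ by the fusion rules. Since $\chi_{k}-\chi_{k-2}=2\cos(k\vartheta)$, the operator $S$ maps $\cos(k\vartheta)$ to $\cos((k-1)\vartheta)$ for $k\geq 3$. The partial sums of $\sum\sin(kt)/k$ are uniformly bounded, hence so are the functions
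\begin{equation*}
f_{n}(\vartheta)=\sum_{k=3}^{n}\frac{\sin(k\pi/2)}{k}\cos(k\vartheta).
\end{equation*}
But $Sf_{n}(\pi/2)=\sum_{k=3}^{n}\sin^{2}(k\pi/2)/k$ tends to infinity, a contradiction. The statement about $L^{1}$ follows by duality.
\end{proof}

\subsection{Commutators}

Ozawa's problem \cite{ozawa} concerns commutators between functions on the boundary and arbitrary elements of the von Neumann algebra. We deduce a version for $O_{N}^{+}$ of its solution in \cite{MR}.

\begin{cor}
Let $m$ be a continuous symbol, let $y\in\M$ and let $2<p\leq\infty$. Then the map $x\mapsto T_{m}(x)y-T_{m}(xy)$ is compact from $L^{p}$ to $L^{2}$.
\end{cor}

\begin{proof}
It suffices to treat finite $p$. Assume first that $m$ has finite depth and that $y\in\A_{k}$. On $\A_{n}$, the map is a sum of at most $k+1$ terms of the form $\kappa_{i,a,j}W_{l}(\Phi(\eta))$, in the notation of the proof of Proposition \ref{PropRemainder}, with $i\geq n-k$. By Proposition \ref{PropDefects}, its norm on $\A_{n}$ decays exponentially in $n$, so it is compact on $L^{2}$.

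For a general $y$, let $1/r=1/2-1/p$. By H\"older's inequality and Theorem \ref{ThmBounded}, the norm of the map from $L^{p}$ to $L^{2}$ is at most $(\|T_{m}\|_{p}+\|m\|)\|y\|_{r}$. Since $\A$ is dense in $L^{r}$, the map is again compact. Finally, its norm is also at most $2\|m\|\|y\|_{\infty}$, so we can pass to continuous symbols by Remark \ref{RemTruncation}.
\end{proof}

Our proofs use the traciality of the Haar state, and they give no endpoint estimate. We leave both points open.

\begin{question}
Are the Hilbert transforms of $O_{N}^{+}$ of weak type $(1,1)$? Does the first part of Corollary \ref{CorCreation} hold for the free orthogonal quantum groups which are not of Kac type?
\end{question}

\begin{thebibliography}{99}

\bibitem{banica} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

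\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{brannan} M. Brannan, \emph{Approximation properties for free orthogonal and free unitary quantum groups}, J. Reine Angew. Math. \textbf{672} (2012), 223--251.

\bibitem{cotlar} M. Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

\bibitem{DFY} K. De Commer, A. Freslon and M. Yamashita, \emph{CCAP for universal discrete quantum groups}, Comm. Math. Phys. \textbf{331} (2014), 677--701.

\bibitem{FK} I. Frenkel and M. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_{q}(\mathfrak{sl}_{2})$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem{freslon} A. Freslon, \emph{Examples of weakly amenable discrete quantum groups}, J. Funct. Anal. \textbf{265} (2013), 2164--2187.

\bibitem{GPX} A. Gonz\'alez-P\'erez, J. Parcet and R. Xia, \emph{Noncommutative Cotlar identities for groups acting on tree-like structures}, arXiv:2209.05298.

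\bibitem{KL} L. Kauffman and S. Lins, \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Ann. of Math. Stud., vol. 134, Princeton University Press, 1994.

\bibitem{LX} X.-Q. Lu and R. Xia, \emph{Hilbert transforms on graph products of finite von Neumann algebras}, arXiv:2607.00194.

\bibitem{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_{p}$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 289--292.

\bibitem{MP} M. Marcus and G. Pisier, \emph{Random Fourier series with applications to harmonic analysis}, Ann. of Math. Stud., vol. 101, Princeton University Press, 1981.

\bibitem{MR} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017), 2153--2182.

\bibitem{morrison} S. Morrison, \emph{A formula for the Jones--Wenzl projections}, arXiv:1503.00384.

\bibitem{ozawa} N. Ozawa, \emph{A comment on free group factors}, Banach Center Publ. \textbf{89} (2010), 241--245.

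\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^{p}$-spaces}, Handbook of the geometry of Banach spaces, vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{riesz} M. Riesz, \emph{Sur les fonctions conjugu\'ees}, Math. Z. \textbf{27} (1928), 218--244.

\bibitem{VV} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{vergnioux} R. Vergnioux, \emph{The property of rapid decay for discrete quantum groups}, J. Operator Theory \textbf{57} (2007), 303--324.

\bibitem{wang} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{youn} S.-G. Youn, \emph{Hardy--Littlewood inequalities on compact quantum groups of Kac type}, Anal. PDE \textbf{11} (2018), 237--261.

\bibitem{zhang} H. Zhang, \emph{$L_{p}$-$L_{q}$ Fourier multipliers on locally compact quantum groups}, arXiv:2201.08346.

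\end{thebibliography}

\end{document}
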